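\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\var}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the off-axis regularity criterion\\ for the 3D axisymmetric Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf showed that an axisymmetric solution of the 3D incompressible Euler equations remains regular up to the time $t_*$ in a ball $B$ off the axis, provided that $\int_0^{t_*}(t_*-t)\|\omega(t)\|_{L^\infty(B)}\,dt<\infty$. We give a short, self-contained proof of their theorem, with the same hypotheses and the same conclusion. The main step is one Gronwall inequality for a norm weighted by the distance to the boundary of a shrinking torus. It replaces the iteration scheme, the local $BMO$ estimates and the interpolation inequalities with cut-off of the original proof.

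\medskip
\noindent{\bf keywords:} Euler equations, axisymmetric flow, local regularity criterion, Type II singularity
\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of an ideal incompressible fluid in $\R^3$ obey the Euler equations
\begin{equation}\label{euler}
\partial_t v+(v\cdot\nabla)v=-\nabla p,\qquad \nabla\cdot v=0 .
\end{equation}
Initial data in $W^{2,q}(\R^3)$, $3<q<\infty$, give a solution on a short time interval \cite{KP}. The criterion of Beale, Kato and Majda \cite{BKM} continues a smooth solution past $t_*$ whenever the vorticity $\omega=\curl v$ belongs to $L^1(0,t_*;L^\infty)$. Kozono and Taniuchi \cite{KT} weakened $L^\infty$ to $BMO$, and Chae and Wolf \cite{CWloc} localized both criteria to a ball. These results do not exclude vorticity growing like $(t_*-t)^{-\gamma}$ with $\gamma\ge1$. The rate $\gamma=1$ is called Type I, and faster growth is called Type II. In \cite{CW}, Chae and Wolf proved that an axisymmetric flow admits no singularity with $\gamma<2$ away from the axis. Our aim is a simpler proof of that result.

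Let $r=(x_1^2+x_2^2)^{1/2}$, $e_r=(x_1,x_2,0)/r$, $e_\theta=(-x_2,x_1,0)/r$ and $e_3=(0,0,1)$. The field $v=v^re_r+v^\theta e_\theta+v^3e_3$ is axisymmetric if its three components depend only on $(r,x_3,t)$. For such a field put
\[
b=v^re_r+v^3e_3,\qquad \Gamma=rv^\theta,\qquad \xi=\frac{\partial_3v^r-\partial_rv^3}{r},\qquad D_t=\partial_t+b\cdot\nabla .
\]
We regard all of these as functions on $\R^3$, and $\nabla$ is the Cartesian gradient. The meridional velocity $b$ is divergence free, and
\begin{equation}\label{curls}
\curl b=\xi\, re_\theta,\qquad \omega=\xi\, re_\theta+r^{-1}\nabla\Gamma\times e_\theta .
\end{equation}
In $\{r>0\}$ the Euler equations imply the classical system (see \cite[Chapter 2]{MB})
\begin{equation}\label{sys}
D_t\Gamma=0,\qquad D_t\xi=2r^{-4}\,\Gamma\,\partial_3\Gamma .
\end{equation}

We write $B(x,R)$ for an open ball, and $T(x,R)$ for the solid torus that it sweeps out under rotation about the axis. The following is the main theorem of \cite{CW}.

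\begin{thm}\label{main}
Let $3<q<\infty$, and let
\begin{equation}\label{class}
v\in C([0,t_*);W^{2,q}(\R^3))\cap L^\infty(0,t_*;L^2(\R^3))
\end{equation}
be an axisymmetric solution of \eqref{euler}. Assume that the ball $B(x_*,R_0)$ does not meet the axis and that
\begin{equation}\label{hyp}
\int_0^{t_*}(t_*-t)\,\|\omega(t)\|_{L^\infty(B(x_*,R_0))}\,dt<\infty .
\end{equation}
Then $v\in C([0,t_*];W^{2,q}(T(x_*,R)))$ for every $0<R<R_0$. In particular, the same holds with $B(x_*,R)$ in place of $T(x_*,R)$.
\end{thm}

As in \cite{CW}, a criterion in terms of the blow-up rate follows.

\begin{thm}\label{rate}
Theorem \ref{main} remains true if \eqref{hyp} is replaced by the assumption that, for some $\alpha>1$,
\[
\|\omega(t)\|_{L^\infty(B(x_*,R_0))}=O\big((t_*-t)^{-2}\,|\log(t_*-t)|^{-\alpha}\big)\qquad\text{as } t\to t_* .
\]
\end{thm}

\begin{rem}
A recent preprint of Shao, Wei and Zhang \cite{SWZ} constructs smooth axisymmetric solutions of finite energy whose vorticity blows up at a point $x_*$ off the axis. By Theorem \ref{main}, the integral \eqref{hyp} diverges for such a solution, however small $R_0$ is.
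\end{rem}

\begin{rem}\label{swirl}
The proof in \cite{CW} takes $\Gamma$ to be bounded because it is transported. However, \eqref{class} does not force $\Gamma$ to be bounded at $t=0$. An example is $v^\theta=\sum_{n\ge1}2^{-3n/4}\psi(r-2^n,x_3)$, where $\psi$ is a bump function on the unit disc. We do not assume this bound. The local bound that we need is derived from \eqref{hyp}.
\end{rem}

To our knowledge, the only earlier proof of Theorem \ref{main} is that of \cite{CW}. It rewrites \eqref{sys} as a generalized Boussinesq system in contracting coordinates, and derives inequalities on an infinite sequence of nested balls by means of local $BMO$ and Gagliardo--Nirenberg estimates. An iteration lemma then gives a bound that grows like a small negative power of $t_*-t$, and a further round of estimates removes this growth. Two observations allow us to avoid these steps.

The first concerns the time weight. The functional $\|\nabla\omega\|_{L^q}+(t_*-t)\|\nabla^2\theta\|_{L^q}$, with $\theta$ the temperature, was used by Chae and Wolf \cite{CWbou} for the Boussinesq system in the plane, and a variant of it appears in \cite{CW}. Differentiating the factor $t_*-t$ produces a negative term, which is discarded in those papers. We keep it. It cancels the forcing in the vorticity equation, so no coefficient of size $(t_*-t)^{-1}$ ever appears.

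The second concerns localization. We use a power of the distance $d$ to the boundary of a shrinking torus as a weight. The local logarithmic estimate for $\nabla b$ deteriorates like $\log(1/d)$ near this boundary. If the torus shrinks at a large multiple of $1+\|b\|_{L^\infty}+\|\xi\|_{L^\infty}$, the weight supplies a damping of order $1/d$, which absorbs the loss. Domains that shrink at the speed of the fluid already occur in \cite{CWloc,CW}. The device of absorbing boundary errors by a rapidly receding Lipschitz cut-off is borrowed from Tao's localized enstrophy estimate for the Navier--Stokes equations \cite[Section 10]{Tao}.

We keep the division of the problem made in \cite{CW}. Section 2 proves a criterion in which $b$ is assumed to be locally in $L^1_tL^\infty_x$. Section 3 deduces this assumption from \eqref{hyp}. There we follow the idea of \cite{CW} of estimating the square root of the azimuthal vorticity along trajectories. Adding $1+\Gamma^2$ under the root removes both a stopping time argument and the need for a bound on $\Gamma$. Appendix A proves the elliptic estimates, which are classical in substance, and Appendix B proves two elementary facts about transport. Apart from Sobolev's and Rellich's theorems, the only outside tool is the Calder\'on--Zygmund inequality \cite[Chapter III]{St}:
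\begin{equation}\label{CZ}
\|\nabla^2f\|_{L^q(\R^3)}\le c\,\|\Delta f\|_{L^q(\R^3)}\qquad\text{whenever } f,\Delta f\in L^q(\R^3),\quad 1<q<\infty .
\end{equation}

\medskip
{\em Normalization.} By a vertical translation and the scaling $v\mapsto\lambda^{-1}v(\lambda x,t)$, we may assume that $x_*$ lies on the circle $\{r=1,\ x_3=0\}$. Since the conclusion concerns only $R<R_0$, we may decrease $R_0$ and assume $R_0<1$. Let $\varrho(x)$ be the distance from $x$ to this circle, and write
\[
T_R=T(x_*,R)=\{\varrho<R\}.
\]
Then $1-R_0<r<2$ in $T_{R_0}$. Constants $c$ may depend on $v$, $q$ and the radii under consideration, but not on $x$ or $t$. Tensors are measured in the Euclidean norm.

\section{Local BKM type criterion for the meridional flow}

Let $v$ be an axisymmetric solution in the class \eqref{class}. With $S=\operatorname{diag}(1,-1,1)$ we have $b(x,t)=\frac12\big(v(x,t)+Sv(Sx,t)\big)$, so $b$ also belongs to this class. In particular $b$ and $\nabla b$ are continuous and bounded on $\R^3\times[0,t]$ for each $t<t_*$. The flow of $b$ therefore consists of volume preserving $C^1$ diffeomorphisms, and it leaves the axis invariant. A {\em trajectory} will mean a trajectory of $b$ off the axis. By Lemma \ref{transport}(i), equations for $D_t$ that hold in the sense of distributions may be integrated along trajectories.

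\begin{thm}\label{cond}
Suppose that for every $R<R_0$
\begin{equation}\label{two}
\int_0^{t_*}(t_*-t)\|\nabla\Gamma(t)\|_{L^\infty(T_R)}\,dt<\infty,\qquad
\int_0^{t_*}\|b(t)\|_{L^\infty(T_R)}\,dt<\infty .
\end{equation}
Then $v\in C([0,t_*];W^{2,q}(T_R))$ for every $R<R_0$.
\end{thm}

We begin with the analogue of \cite[Lemma 2.3]{CW}.

\begin{lem}\label{confine}
Assume \eqref{two}, and let $R<R'<R_0$.
\begin{itemize}
\item[(i)] If $t_1$ is close enough to $t_*$, every trajectory that meets $T_R$ at some time in $[t_1,t_*)$ lies in $T_{R'}$ throughout $[t_1,t_*)$.
\item[(ii)] $\Gamma$ is bounded in $T_R\times[0,t_*)$, and $\int_0^{t_*}\|\xi(t)\|_{L^\infty(T_R)}\,dt<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
To join $T_R$ to $\partial T_{R'}$, a trajectory must cover a length of at least $R'-R$ inside $T_{R'}$. So (i) holds once $\int_{t_1}^{t_*}\|b\|_{L^\infty(T_{R'})}\,dt<R'-R$.

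Now let $t\ge t_1$, and follow a trajectory backwards from $T_R\times\{t\}$ to the time $t_1$. By (i) and \eqref{sys}, $|\Gamma|\le\|\Gamma(t_1)\|_{L^\infty(T_{R'})}$ along it, and hence
\[
\|\xi(t)\|_{L^\infty(T_R)}\le\|\xi(t_1)\|_{L^\infty(T_{R'})}+c\int_{t_1}^t\|\nabla\Gamma(\tau)\|_{L^\infty(T_{R'})}\,d\tau .
\]
The right-hand side is integrable over $(t_1,t_*)$ by Fubini's theorem and \eqref{two}. On $[0,t_1]$ the required bounds follow from \eqref{class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}]
Fix $R<R_1<R_2<R_0$, and set
\[
a(t)=1+\|b(t)\|_{L^\infty(T_{R_2})}+\|\xi(t)\|_{L^\infty(T_{R_2})},\qquad g(t)=\|\nabla\Gamma(t)\|_{L^\infty(T_{R_2})} .
\]
By \eqref{two} and Lemma \ref{confine}, both $a$ and $(t_*-t)g$ are integrable over $(0,t_*)$.

\medskip
{\em Step 1: a pointwise inequality.} Differentiating \eqref{sys} gives
\begin{equation}\label{diff}
\begin{aligned}
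D_t\partial_i\xi&=-\partial_ib\cdot\nabla\xi+\partial_i\big(2r^{-4}\Gamma\partial_3\Gamma\big),\\
D_t\partial_i\Gamma&=-\partial_ib\cdot\nabla\Gamma,\\
D_t\partial_i\partial_j\Gamma&=-\partial_ib\cdot\nabla\partial_j\Gamma-\partial_jb\cdot\nabla\partial_i\Gamma-\partial_i\partial_jb\cdot\nabla\Gamma .
\end{aligned}
\end{equation}
The differentiated quantities and the right-hand sides all belong to $C([0,t_*);L^q_{\rm loc}(\{r>0\}))$, so Lemma \ref{transport}(i) applies. Put
\[
P=|\xi|+|\nabla\xi|,\qquad Z=1+|\nabla\Gamma|^2+|\nabla^2\Gamma| .
\]
Since $\Gamma$ is bounded in $T_{R_2}$, there is a constant $c_0$ such that in $T_{R_2}$
\begin{equation}\label{PZ}
D_tP\le|\nabla b|\,P+c_0Z,\qquad D_tZ\le2|\nabla b|\,Z+|\nabla\Gamma|\,|\nabla^2b| .
\end{equation}
Define
\[
Q=P+c_0(t_*-t)Z .
\]
The derivative of the factor $t_*-t$ cancels the term $c_0Z$ in \eqref{PZ}. Therefore
\begin{equation}\label{Q}
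D_tQ\le2|\nabla b|\,Q+c_0(t_*-t)\,g\,|\nabla^2b|\qquad\text{in } T_{R_2}.
\end{equation}
We also note from \eqref{curls} that $|\curl b|\le2a$ and $|\curl b|+|\nabla\curl b|\le cQ$ in $T_{R_2}$.

\medskip
{\em Step 2: the weight.} Let $K>0$ and $t_0<t_*$ be parameters, to be chosen in Step 3. For $t_0\le t<t_*$ set
\[
d(x,t)=\Big(R_1-\varrho(x)-K\int_{t_0}^ta(\tau)\,d\tau\Big)_+,\qquad
E(t)=e+\|d^4Q(t)\|_{L^q(\R^3)} .
\]
The function $d$ is $1$-Lipschitz in $x$, takes values in $[0,1]$, and vanishes outside $T_{R_1}$. By \eqref{class}, $E$ is finite and continuous on $[t_0,t_*)$. We claim that
\begin{align}
\|d^4\nabla^2b\|_{L^q(\R^3)}&\le cE,\label{wcz}\\
|\nabla b|&\le c_1a\Big(\log E+\frac1d\Big)\qquad\text{where } d>0,\label{wlog}
\end{align}
with constants $c$ and $c_1$ that do not depend on $K$ or $t_0$.

For $0<s<1$, the $s$-neighborhood of $\{d>2s\}$ lies in $\{d>s\}$. Thus \eqref{A3} gives
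\[
\int_{\{d>2s\}}|\nabla^2b|^q\,dx\le c\,s^{-7q/2}+c\int_{\{d>s\}}Q^q\,dx .
\]
Multiply by $s^{4q-1}$ and integrate over $0<s<1$. By Fubini's theorem the result is \eqref{wcz}.

Next fix a point $x$ with $d=d(x,t)>0$. Apply \eqref{A2} to $b$ with
\[
s=\tfrac12(R_2-R_1),\qquad \var=s\,(d^4/E)^{1/\sigma},\qquad\text{where }\sigma=1-3/q .
\]
We have $B(x,s)\subset T_{R_2}$ and $\var\le sd\le d/2$. The weight is therefore at least $d/2$ on $B(x,\var)$, and so
\[
\var^\sigma\|\nabla\curl b\|_{L^q(B(x,\var))}\le c\,\var^\sigma d^{-4}E\le c .
\]
Moreover $\sigma\log(s/\var)=\log E+4\log(1/d)\le\log E+4/d$. This proves \eqref{wlog}.

\medskip
{\em Step 3: Gronwall's inequality.} Where $d>0$ we have $D_td\le|b|-Ka\le(1-K)a$. Together with \eqref{Q} and \eqref{wlog}, this yields
\[
D_t(d^4Q)\le a\Big(2c_1\log E+\frac{2c_1+4-4K}{d}\Big)d^4Q+c_0(t_*-t)\,g\,d^4|\nabla^2b| .
\]
Choose $K=1+c_1/2$, so that the term with $1/d$ vanishes. Then choose $t_0$ so that $K\int_{t_0}^{t_*}a\,dt\le\frac12(R_1-R)$. With these choices,
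\[
D_t(d^4Q)\le2c_1a\,(\log E)\,d^4Q+c_0(t_*-t)\,g\,d^4|\nabla^2b| .
\]
This also holds where $d=0$, because both sides vanish there. Integrate along trajectories from the time $t_0$ and take $L^q$ norms. Since the flow preserves volume, Minkowski's inequality and \eqref{wcz} give
\[
E(t)\le E(t_0)+c\int_{t_0}^t\big[a(\tau)+(t_*-\tau)g(\tau)\big]E(\tau)\log E(\tau)\,d\tau=:H(t).
\]
Hence $(\log\log H)'\le c\,[a+(t_*-t)g]$, which is integrable. So $E$ is bounded on $[t_0,t_*)$.

On $T_R$ we have $d\ge\frac12(R_1-R)$, and therefore $\xi(t)$ is bounded in $W^{1,q}(T_R)$. As $R<R_0$ was arbitrary, \eqref{curls} and \eqref{A3} show that
\begin{equation}\label{bdd}
\sup_{0\le t<t_*}\Big(\|\xi(t)\|_{W^{1,q}(T_{R'})}+\|b(t)\|_{W^{2,q}(T_{R'})}\Big)<\infty\qquad\text{for every }R'<R_0 .
\end{equation}

\medskip
{\em Step 4: the limit $t\to t_*$.} Take $t_1$ so that Lemma \ref{confine}(i) holds for both pairs $(R,R_1)$ and $(R_1,R_2)$. Let $X_t$ be the flow of $b$ with $X_{t_1}={\rm id}$, and let $Y_t=X_t^{-1}$. For $t_1\le t<t_*$ we then have
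\[
X_t(T_{R_1})\subset T_{R_2},\qquad Y_t(T_R)\subset T_{R_1}.
\]
By \eqref{bdd} and Sobolev's theorem, $b$ and $\nabla b$ are bounded in $T_{R_2}\times[0,t_*)$. Along the trajectories that start in $T_{R_1}$, the quantities $\nabla\Gamma$ and $\nabla Y_t\circ X_t=(\nabla X_t)^{-1}$ solve linear ODEs with the bounded coefficient $\nabla b$. So they are uniformly bounded. In particular $\partial_tY_t=-b\cdot\nabla Y_t$ is bounded in $T_R$, and $Y_t$ converges uniformly on $T_R$ as $t\to t_*$.

By \eqref{bdd}, $P\circ X_t$ and $\nabla^2b\circ X_t$ are bounded in $L^q(T_{R_1})$. The same is true of $Z\circ X_t$, because \eqref{PZ} now gives $D_tZ\le cZ+c|\nabla^2b|$ along these trajectories. Let $f$ be any of $\xi$, $\nabla\xi$, $\nabla\Gamma$, $\nabla^2\Gamma$. By \eqref{sys} and \eqref{diff},
\[
|D_tf|\le c\,(P+Z+|\nabla^2b|)
\]
along the same trajectories. Thus $t\mapsto f(t)\circ X_t$ is Lipschitz with values in $L^q(T_{R_1})$, and it has a limit at $t_*$. By Lemma \ref{transport}(ii), $f(t)$ converges in $L^q(T_R)$. In view of \eqref{curls}, we have shown that $\omega(t)$ converges in $W^{1,q}(T_R)$ for every $R<R_0$.

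It remains to recover $v$. For every divergence free $\varphi\in C_c^\infty(\R^3)$, equation \eqref{euler} gives
\[
\Big|\frac{d}{dt}\int v\cdot\varphi\,dx\Big|\le\|\nabla\varphi\|_{L^\infty}\|v\|_{L^2}^2\le c\,\|\nabla\varphi\|_{L^\infty}.
\]
Such $\varphi$ are dense among the divergence free fields in $L^2(\R^3)$, so $v(t)$ converges weakly in $L^2(\R^3)$. By \eqref{A3}, $v(t)$ is bounded in $W^{2,q}(T_R)$ for every $R<R_0$. By Rellich's theorem it therefore converges strongly in $L^2(T_R)$ for every $R<R_0$. Finally, \eqref{A3} applied to $v(t)-v(t')$ shows that $v(t)$ is Cauchy in $W^{2,q}(T_R)$ as $t\to t_*$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{rate}}

\begin{proof}[Proof of Theorem \ref{main}]
We verify \eqref{two}. Put
\[
G(t)=1+\|\omega(t)\|_{L^\infty(T_{R_0})},\qquad F(t)=1+\int_0^tG(\tau)\,d\tau .
\]
Since $|\omega|$ is invariant under rotation about the axis, its supremum over $T_{R_0}$ equals its supremum over $B(x_*,R_0)$. Hence \eqref{hyp} and Fubini's theorem give
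\begin{equation}\label{F}
\int_0^{t_*}F\,dt=t_*+\int_0^{t_*}(t_*-t)G\,dt<\infty .
\end{equation}
By \eqref{curls} we have $|\nabla\Gamma|+|\xi|\le cG$ in $T_{R_0}$. This gives the first condition in \eqref{two}.

For the second, fix $R<R_1<R_2<R_0$. Applying \eqref{A1} to $v$ with $s=(R_0-R_2)G^{-1/2}$, we find $|v|\le cG^{1/2}$ in $T_{R_2}$. Consider
\[
W=\big(1+\Gamma^2+|\xi|\big)^{1/2}.
\]
In $T_{R_2}$ we have $|b|+W\le cG^{1/2}$. Moreover $|\Gamma|\le W$, so \eqref{sys} gives
\[
|D_tW|\le\frac{|D_t\xi|}{2W}=\frac{|\Gamma|\,|\partial_3\Gamma|}{r^4W}\le cG .
\]
Choose $\phi\in C_c^\infty(T_{R_2})$ with $0\le\phi\le1$ and $\phi=1$ on $T_{R_1}$. Along every trajectory,
\[
|D_t(\phi W)|\le|b|\,|\nabla\phi|\,W+\phi\,|D_tW|\le cG .
\]
Integrating from the time $0$, we obtain $\phi W\le cF$. Consequently
\[
|\curl b|=r|\xi|\le cF^2\qquad\text{in }T_{R_1}.
\]
Now apply \eqref{A1} to $b$ with $s=(R_1-R)/F$. It yields $|b|\le cF$ in $T_R$. By \eqref{F} the second condition in \eqref{two} holds, and Theorem \ref{cond} completes the proof.
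\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
For $\alpha>1$ the function $(t_*-t)^{-1}|\log(t_*-t)|^{-\alpha}$ is integrable near $t_*$. Hence \eqref{hyp} is satisfied.
\end{proof}

\appendix

\section{Local estimates for divergence free fields}

The three estimates below all come from one representation formula. The second is a local form of the logarithmic inequality of \cite{BKM}.

\begin{lem}\label{elliptic}
Let $3<q<\infty$, let $u\in W^{2,q}(\R^3)\cap L^2(\R^3)$ be divergence free, and put $w=\curl u$. Let $0<\var\le s\le1$. The following estimates hold with a constant $c$ that depends only on $q$.

If $u$ is axisymmetric and $s<r(x)$, then
\begin{equation}\label{A1}
|u(x)|\le c\,s^{-1}r(x)^{-1/2}\|u\|_{L^2}+c\,s\,\|w\|_{L^\infty(B(x,s))}.
\end{equation}
For every $x\in\R^3$,
\begin{equation}\label{A2}
\begin{aligned}
|\nabla u(x)|\le{}& c\,s^{-5/2}\|u\|_{L^2}+c\Big(1+\log\frac s\var\Big)\|w\|_{L^\infty(B(x,s))}\\
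&+c\,\var^{1-3/q}\|\nabla w\|_{L^q(B(x,\var))}.
\end{aligned}
\end{equation}
If $U\subset\R^3$ is open and $U_s$ is its $s$-neighborhood, then
\begin{equation}\label{A3}
\|u\|_{W^{2,q}(U)}\le c\,s^{-7/2}\|u\|_{L^2(U_s)}+c\,\|w\|_{W^{1,q}(U_s)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(B(0,1))$ be radial and nonnegative with integral $1$. Put
\[
\eta_s(y)=s^{-3}\eta(y/s),\qquad N(y)=\frac1{4\pi|y|},\qquad k_s=N-\eta_s*N .
\]
The function $\eta_s*N$ is smooth, and by the mean value property it equals $N$ for $|y|\ge s$. Thus $k_s$ is supported in $\{|y|\le s\}$, and scaling gives
\[
|\nabla k_s(y)|\le c|y|^{-2},\qquad |\nabla^2(\eta_s*N)(y)|\le c\,(s+|y|)^{-3}.
\]
Since $-\Delta k_s=\delta_0-\eta_s$ and $-\Delta u=\curl w$, we have
\begin{equation}\label{rep}
u=\eta_s*u+\curl(k_s*w).
\end{equation}

{\em Proof of \eqref{A1}.} The ball $B(x,s)$ lies in a wedge about the axis with opening angle $2\arcsin(s/r(x))$. By axisymmetry, $\|u\|^2_{L^2(B(x,s))}\le (s/r(x))\|u\|_{L^2}^2$. Now use \eqref{rep}, together with $\|\eta_s\|_{L^2}\le cs^{-3/2}$ and $\|\nabla k_s\|_{L^1}\le cs$.

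{\em Proof of \eqref{A2}.} Differentiate \eqref{rep} and write $k_s=(k_s-k_\var)+k_\var$. This gives
\[
|\nabla u|\le|\nabla\eta_s|*|u|+c\,|\nabla^2(k_s-k_\var)|*|w|+c\,|\nabla k_\var|*|\nabla w| .
\]
The function $k_s-k_\var=\eta_\var*N-\eta_s*N$ is smooth and supported in $\{|y|\le s\}$. With $q'=q/(q-1)<3/2$, the bounds above yield
\[
\|\nabla\eta_s\|_{L^2}\le cs^{-5/2},\qquad
\|\nabla^2(k_s-k_\var)\|_{L^1}\le c\Big(1+\log\frac s\var\Big),\qquad
\|\nabla k_\var\|_{L^{q'}}\le c\,\var^{1-3/q}.
\]
H\"older's inequality now gives \eqref{A2}.

{\em Proof of \eqref{A3}.} For $j\le2$, Young's inequality gives
\[
\|\nabla^j\eta_s*u\|_{L^q(U)}\le c\,s^{-j-3/2+3/q}\|u\|_{L^2(U_s)}\le c\,s^{-7/2}\|u\|_{L^2(U_s)} .
\]
For $f\in L^q(\R^3)$ we have $\|\nabla k_s*f\|_{L^q}\le c\|f\|_{L^q}$. By \eqref{CZ} we also have
\[
\|\nabla^2(k_s*f)\|_{L^q}\le c\,\|f-\eta_s*f\|_{L^q}\le c\,\|f\|_{L^q}.
\]
Apply these two bounds to $f=\mathbf 1_{U_s}w$ and $f=\mathbf 1_{U_s}\nabla w$. The cut-off does not change $k_s*f$ in $U$. Hence $\|\curl(k_s*w)\|_{W^{2,q}(U)}\le c\|w\|_{W^{1,q}(U_s)}$, and \eqref{A3} follows from \eqref{rep}.
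\end{proof}

\section{Transport along the meridional flow}

\begin{lem}\label{transport}
Let $b$ be as in Section 2. Let $X_t$ be its flow, normalized by $X_{t_1}={\rm id}$ for some $t_1\in[0,t_*)$, and let $Y_t=X_t^{-1}$.
\begin{itemize}
\item[(i)] Suppose that $f,h\in C([0,t_*);L^q_{\rm loc}(\{r>0\}))$ satisfy $\partial_tf+\nabla\cdot(fb)=h$ in the sense of distributions. Then for all $t<t_*$
\[
f(t)\circ X_t=f(t_1)+\int_{t_1}^th(\tau)\circ X_\tau\,d\tau\qquad\text{in }L^q_{\rm loc}(\{r>0\}).
\]
Thus $f$ has a representative that is absolutely continuous, with derivative $h$, along almost every trajectory. If $f$ and $h$ are continuous, the formula holds along every trajectory.
\item[(ii)] Let $U$ and $V$ be bounded open sets with $Y_t(U)\subset V$ for $t_1\le t<t_*$. Suppose that, as $t\to t_*$, $Y_t$ converges uniformly on $U$ and $f(t)\circ X_t$ converges in $L^q(V)$. Then $f(t)$ converges in $L^q(U)$.
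\end{itemize}
\end{lem}

\begin{proof}
(i) The map $(y,t)\mapsto(X_t(y),t)$ is a measure preserving $C^1$ diffeomorphism of $\{r>0\}\times(0,t_*)$. For a test function $\varphi$ on this set, $\varphi(Y_t(x),t)$ is $C^1$ with compact support, and its derivative $D_t$ equals $(\partial_t\varphi)(Y_t(x),t)$. Testing the equation with it gives $\partial_t(f\circ X)=h\circ X$ in the sense of distributions. Both $f\circ X$ and $h\circ X$ are continuous in $t$ with values in $L^q_{\rm loc}$, so the formula follows.

(ii) Let $f_*$ be the limit of $f(t)\circ X_t$, and let $\psi\in C_c(\R^3)$. Since $X_t$ preserves volume,
\[
\|f(t)-\psi\circ Y_t\|_{L^q(U)}\le\|f(t)\circ X_t-\psi\|_{L^q(V)} .
\]
As $\psi\circ Y_t$ converges uniformly on $U$, we obtain
\[
\limsup_{t,t'\to t_*}\|f(t)-f(t')\|_{L^q(U)}\le2\,\|f_*-\psi\|_{L^q(V)} .
\]
The right-hand side can be made arbitrarily small by the choice of $\psi$.
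\end{proof}

\end{document}
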